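\documentclass[12pt]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Centro-affine normal flows without pinching]{Convex bodies under the centro-affine normal flows: a short proof of convergence without pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the $p$ centro-affine normal flow takes every smooth, origin-symmetric, strictly convex body, after rescaling and modulo $SL(n+1)$, to the unit ball in the $\mathcal{C}^{\infty}$ topology. For $p\geq\frac{n+1}{n-1}$ this was proved by Ivaki for bodies of almost maximal Mahler volume. Our argument covers all $p\geq1$ and needs no pinching. It uses neither a Harnack estimate nor a sharp affine isoperimetric inequality.
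\end{abstract}
\maketitle

\section{Introduction}
We work in $\mathbb{R}^{n+1}$, $n\geq1$, with unit ball $B$ and unit sphere $\mathbb{S}^n$. The round metric, its connection and its measure are $\bar g$, $\bar\nabla$ and $\mu$. Let $\mathcal{F}^{n+1}_e$ be the class of origin-symmetric convex bodies that are smooth and strictly convex, in the sense that the boundary has positive principal curvatures.

A body $K\in\mathcal{F}^{n+1}_e$ is determined by its support function $s(z)=\max_{x\in K}\langle x,z\rangle$. Smooth convergence of bodies, or of their boundaries, means convergence of the support functions in $\mathcal{C}^\infty(\mathbb{S}^n)$. The eigenvalues $\lambda_1\leq\dots\leq\lambda_n$ of $\mathfrak{r}_{ij}=\bar\nabla_i\bar\nabla_js+s\bar g_{ij}$ are the principal radii of curvature, and $\mathfrak{r}^{ij}$ denotes the inverse matrix. The Gauss curvature, the mean curvature and the centro-affine curvature are, as functions of the normal,
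\[
\mathcal{K}=\frac{1}{\det\mathfrak{r}},\qquad \mathcal{H}=\sum_i\frac1{\lambda_i},\qquad \varkappa=\frac{\mathcal{K}}{s^{n+2}}.
\]
We write $V$ for volume and $K^\ast$ for the polar body of $K$. The product $M(K)=V(K)V(K^\ast)$ is the Mahler volume, and it is $GL(n+1)$ invariant.

Fix $p\geq1$ and put
\[
\beta=\frac{p}{p+n+1}<1,\qquad a=(n+2)\beta-1\geq0,\qquad m=2(n+1)\beta=1+n\beta+a.
\]
The $p$ centro-affine normal flow, or $p$-flow, of Stancu \cite{S} moves embeddings $X(\cdot,t)$ of the boundaries $\partial K_t$, with outer unit normal $\nu$, according to
\begin{equation}\label{e:X}
\partial_tX=-\langle X,\nu\rangle\left(\frac{\mathcal{K}}{\langle X,\nu\rangle^{n+2}}\right)^{\beta}\nu,\qquad X(\cdot,0)=X_{K_0}.
\end{equation}
As usual, reparametrizing by the Gauss map turns this into the equivalent scalar equation
\begin{equation}\label{e:s}
\partial_ts=-F,\qquad F:=s\varkappa^\beta=s^{-a}(\det\mathfrak{r})^{-\beta}.
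\end{equation}

For $p=1$ this is the affine normal flow, whose convergence to ellipsoids is due to Andrews \cite{A}. For origin-symmetric bodies and $p>1$, Ivaki \cite{I1} treated the plane, and Ivaki and Stancu \cite{IS} treated the range $p<\frac{n+1}{n-1}$. For the remaining exponents Ivaki proved the following.

\begin{theorem}\cite{I2}\label{thm:pinched}
Let $n\geq2$ and $p\geq\frac{n+1}{n-1}$. For each $K_0\in\mathcal{F}^{n+1}_e$, equation \eqref{e:X} has a unique smooth solution on a maximal interval $[0,T)$. There is $\varepsilon>0$ such that, whenever $M(K_0)>V(B)^2/(1+\varepsilon)$, the hypersurfaces $(m(T-t))^{-1/m}\partial K_t$ converge sequentially to $\mathbb{S}^n$ in the $\mathcal{C}^\infty$ topology, modulo $SL(n+1)$.
\end{theorem}

We prove a statement that contains Theorem \ref{thm:pinched}.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $p\geq1$. For each $K_0\in\mathcal{F}^{n+1}_e$, equation \eqref{e:X} has a unique smooth solution on a maximal interval $[0,T)$, and $T<\infty$. There are $L_t\in SL(n+1)$ such that
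\[
\frac{L_tK_t}{(m(T-t))^{1/m}}\longrightarrow B\quad\text{in the $\mathcal{C}^\infty$ topology as } t\to T.
\]
\end{theorem}

The main difficulty is to bound the speed from below. Such a bound follows once every supporting hyperplane is known to have moved by a definite amount. In \cite{I2} this displacement comes from comparison with balls, which requires the body to be almost an ellipsoid; the pinching and the stability theorem of Ball and B\"or\"oczky \cite{BB} guarantee that it is. A Harnack estimate then converts displacement into speed, and Lutwak's $p$-affine isoperimetric inequality \cite{L} identifies the limit. The limiting flow $p=\infty$ was later treated without pinching in \cite{I3}, by means of further entropies and the classification of weak solutions of $\varkappa=\mathrm{const}$.

Our observation is that the displacement can be read off from the time derivative of the Mahler volume. Since $M(K_t)$ is monotone and bounded, its increments near the final time are small. This forces most supporting hyperplanes to move. Support functions are Lipschitz, so all of them move (Lemma \ref{lem:disp}). Nothing has to be known about the shape of the body at this stage. The shape is identified only after smooth convergence is available, and the strong maximum principle is then enough.

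The other ingredients are adaptations of known arguments, and we prove them in full. The monotonicity of $M$ is due to Stancu \cite{S}. The upper speed bound is Tso's \cite{T}, and the lower one is a version of an estimate of Smoczyk \cite{Sm}; see also \cite{AM,AMZ}. Here both come from a single identity. The bound on the radii of curvature and the rescaling scheme follow \cite{A,IS}, and the characterization of ellipsoids is Deicke's theorem \cite{D} with Brickell's argument \cite{Br}. For a different flow, entropy dissipation is also used in \cite{LWZZ} to control the support function before curvature bounds are known.

Section 2 collects the standard facts that we use. Section 3 shows that displacement implies regularity, and Section 4 bounds the displacement. Theorem \ref{thm:main} is proved in Section 5.

\section{Basic properties of the $p$-flow}
Besides the maximum principle and textbook formulas for support functions \cite{Sch}, we take the following three facts for granted.

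\begin{enumerate}
\item[(a)] \emph{Short-time existence and containment} \cite{S}. Equation \eqref{e:s} is strictly parabolic. Each $K_0\in\mathcal{F}^{n+1}_e$ generates a unique maximal smooth solution $\{K_t\}_{[0,T)}\subset\mathcal{F}^{n+1}_e$, and an inclusion between two solutions persists while both exist.
\item[(b)] \emph{John's theorem} \cite{J}. For each origin-symmetric convex body $K$ there are $A\in SL(n+1)$ and $r>0$ with $rB\subseteq AK\subseteq\sqrt{n+1}\,rB$. In particular, $M(K)\leq(n+1)^{\frac{n+1}2}V(B)^2$.
\item[(c)] \emph{The Krylov and Schauder estimates} \cite{K,Li}. Let $G(s,\mathfrak{r})$ be smooth for $s>0$ and $\mathfrak{r}>0$, orthogonally invariant and concave in $\mathfrak{r}$, with $\partial G/\partial\mathfrak{r}$ positive definite. Let $s$ be a smooth solution of $\partial_ts=G(s,\mathfrak{r})$ on $\mathbb{S}^n\times[t',t'')$ with $C^{-1}\leq s,\lambda_i\leq C$. Then, for $\eta>0$, each space-time derivative of $s$ is bounded on $\mathbb{S}^n\times[t'+\eta,t'')$ in terms of its order and $n,G,C,\eta$.
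\end{enumerate}
Fact (c) applies to \eqref{e:s}, because $(\det\mathfrak{r})^{-\beta}=\exp(-\beta\log\det\mathfrak{r})$ is convex in $\mathfrak{r}$.

Extend $s$ to $\mathbb{R}^{n+1}\setminus\{0\}$ with homogeneity one and put $\phi=s^2/2$. At $z\in\mathbb{S}^n$, in the splitting $z^\perp\oplus\mathbb{R}z$,
\[
D^2\phi=\begin{pmatrix}s\mathfrak{r}+\bar\nabla s\otimes\bar\nabla s& s\bar\nabla s\\ s(\bar\nabla s)^{\top}&s^2\end{pmatrix}.
\]
Hence $D^2\phi>0$ and $\det D^2\phi=s^{n+2}\det\mathfrak{r}=1/\varkappa$, so \eqref{e:s} reads $\partial_t\log s=-(\det D^2\phi)^{-\beta}$. Replacing $K$ by $AK$ replaces $\phi(x)$ by $\phi(A^\top x)$. Therefore, if $K_t$ is a solution, then so is
\begin{equation}\label{e:inv}
t\mapsto\rho^{-1}AK_{\tau+\rho^mt}\qquad(A\in SL(n+1),\ \rho>0,\ 0\leq\tau<T).
\end{equation}
For an origin-centered ellipsoid $E$ with $V(E)=V(B)$, the solution starting from $rE$ is
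\begin{equation}\label{e:ell}
(r^m-mt)^{1/m}E.
\end{equation}

\begin{lemma}\label{lem:deicke}
If $K\in\mathcal{F}^{n+1}_e$ has constant $\varkappa$, then $K$ is an origin-centered ellipsoid.
\end{lemma}
\begin{proof}
Differentiate $\log\det D^2\phi=\mathrm{const}$ twice in a fixed direction $e$. With $[\phi^{ij}]=(D^2\phi)^{-1}$ this gives
\[
\phi^{ij}(\phi_{ee})_{ij}=\phi^{ik}\phi^{jl}\phi_{ije}\phi_{kle}\geq0.
\]
The function $\phi_{ee}$ is homogeneous of degree zero, so it attains its maximum on $\mathbb{R}^{n+1}\setminus\{0\}$. By the strong maximum principle it is constant. As $e$ is arbitrary, $D^2\phi$ is constant, and $s^2=\langle D^2\phi\,x,x\rangle$ is a positive definite quadratic form.
\end{proof}

\section{Upper and lower bounds on the speed and the curvatures}
\begin{lemma}[Bounds on the speed]\label{lem:speed}
Let $\{K_t\}_{[0,t_1)}$ be a solution of \eqref{e:s} with $0<r\leq s\leq R$. There is $C=C(n,p,r,R)$ such that, for $0<t<t_1$,
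\[
\frac{s(z,0)-s(z,t)}{mt}\leq F(z,t)\leq C\max\{1,t^{-1}\}.
\]
\end{lemma}
\begin{proof}
Define the linear operator
\[
\mathcal{A}h=\beta\,\mathfrak{r}^{ij}(\bar\nabla_i\bar\nabla_jh+h\bar g_{ij})+\frac{a}{s}h.
\]
Then $\mathcal{A}s=n\beta+a=m-1$, and differentiating $\log F$ in time gives $\partial_tF=F\mathcal{A}F$. Let $h\in\mathcal{C}^\infty(\mathbb{S}^n)$ be independent of time and set $q=(s-h)/F$. We have $\partial_tq=-1-q\mathcal{A}F$ and
\[
m-1-\mathcal{A}h=\mathcal{A}(qF)=q\mathcal{A}F+\beta\,\mathfrak{r}^{ij}(F\bar\nabla_i\bar\nabla_jq+2\bar\nabla_iF\bar\nabla_jq).
\]
Eliminating $q\mathcal{A}F$, we obtain
\begin{equation}\label{e:q}
\partial_tq=\beta\,\mathfrak{r}^{ij}(F\bar\nabla_i\bar\nabla_jq+2\bar\nabla_iF\bar\nabla_jq)+\mathcal{A}h-m.
\end{equation}

First take $h=s(\cdot,0)$. Then $q(\cdot,0)=0$, and $\mathcal{A}h\geq0$ because $K_0$ is convex and $a\geq0$. The maximum principle gives $q\geq-mt$, which is the lower bound.

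Next take $h=r/2$, so that $q>0$. We have
\[
\mathcal{A}h\geq\frac{\beta r}2\mathcal{H}\geq\frac{n\beta r}2\mathcal{K}^{1/n},\qquad \mathcal{K}^\beta=s^aF\geq\frac{r^{a+1}}{2q}.
\]
Thus there is $q_0=q_0(n,p,r)>0$ such that $\mathcal{A}h-m\geq1$ wherever $q\leq q_0$. The maximum principle gives $q\geq\min\{t,q_0\}$, and $F\leq R/q$ is the upper bound.
\end{proof}

\begin{lemma}[Displacement implies regularity]\label{lem:reg}
In the setting of Lemma \ref{lem:speed}, suppose that $0<2t_0<t_1<\infty$ and
\[
s(\cdot,0)-s(\cdot,t_0)\geq\delta>0.
\]
Then on $\mathbb{S}^n\times[2t_0,t_1)$ we have $C^{-1}\leq\lambda_i\leq C$, and every space-time derivative of $s$ is bounded. The bounds depend only on $n,p,r,R,\delta,t_0,t_1$ and the order of the derivative.
\end{lemma}
\begin{proof}
Below, $c$ and $C$ denote positive constants with this dependence. Since $s$ decreases in time, Lemma \ref{lem:speed} gives $c\leq F\leq C$ on $[t_0,t_1)$. Hence $c\leq\det\mathfrak{r}\leq C$ there. By (c), it suffices to bound $\Lambda(t)=\max_{\mathbb{S}^n}\lambda_n(\cdot,t)$ from above on $[3t_0/2,t_1)$. For $n=1$ this is already done, so let $n\geq2$.

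At a point where $\lambda_n=\Lambda(t)$, choose an orthonormal frame with $\mathfrak{r}_{ij}=\lambda_i\delta_{ij}$. There $\bar\nabla_i\bar\nabla_i\mathfrak{r}_{nn}\leq0$ for each $i$. The Codazzi and Ricci identities on the sphere give
\[
\bar\nabla_n\bar\nabla_n\mathfrak{r}_{ii}=\bar\nabla_i\bar\nabla_i\mathfrak{r}_{nn}+\lambda_i-\Lambda\leq\lambda_i-\Lambda.
\]
By the concavity of $\log\det$ and of $\log$,
\[
\bar\nabla_n\bar\nabla_n\log\det\mathfrak{r}\leq\sum_i\frac{\bar\nabla_n\bar\nabla_n\mathfrak{r}_{ii}}{\lambda_i}\leq n-\Lambda\mathcal{H},\qquad
\bar\nabla_n\bar\nabla_n\log s\leq\frac{\bar\nabla_n\bar\nabla_ns}{s}\leq\frac\Lambda r.
\]
Since $-\log F=a\log s+\beta\log\det\mathfrak{r}$, it follows that
\[
\partial_t\mathfrak{r}_{nn}=-\bar\nabla_n\bar\nabla_nF-F\leq-F\,\bar\nabla_n\bar\nabla_n\log F\leq F\left(\frac{a\Lambda}r+n\beta-\beta\Lambda\mathcal{H}\right).
\]
Moreover $\mathcal{H}\geq1/\lambda_1\geq(\Lambda/\det\mathfrak{r})^{\frac1{n-1}}$. So the locally Lipschitz function $\Lambda$ satisfies
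\[
\Lambda'\leq C(1+\Lambda)-c\Lambda^{\frac n{n-1}}
\]
almost everywhere on $(t_0,t_1)$. Consequently $\Lambda(t)\leq C\left(1+(t-t_0)^{-(n-1)}\right)$.
\end{proof}

\begin{lemma}[The final time]\label{lem:time}
The maximal time $T$ of any solution is finite. If $E$ is an origin-centered ellipsoid with $V(E)=V(B)$ and $rE\subseteq K_t\subseteq RE$, then
\[
r^m\leq m(T-t)\leq R^m.
\]
\end{lemma}
\begin{proof}
Containment and \eqref{e:ell} give the upper bound, and hence $T<\infty$. Suppose that $m(T-t)<r^m$. Then containment and \eqref{e:ell} keep $s$ between two positive constants on $[0,T)$. Since $F>0$, Lemma \ref{lem:reg} applies with $t_0=T/3$, $t_1=T$ and some $\delta>0$. Thus the solution converges smoothly at time $T$ to a body in $\mathcal{F}^{n+1}_e$. By (a) it continues past $T$, a contradiction.
\end{proof}

\section{Bounding the displacement}
For $K\in\mathcal{F}^{n+1}_e$ define
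\[
\bar\varkappa=\frac{V(K^\ast)}{V(K)},\qquad \Psi=\left(\varkappa^\beta-\bar\varkappa^\beta\right)\left(1-\frac{\bar\varkappa}{\varkappa}\right).
\]
The two factors have the same sign, so $\Psi\geq0$, with equality exactly where $\varkappa=\bar\varkappa$. Furthermore,
\begin{equation}\label{e:pointwise}
\varkappa^\beta+\Psi\geq\tfrac12\bar\varkappa^\beta.
\end{equation}
This is clear where $\varkappa^\beta\geq\bar\varkappa^\beta/2$. Elsewhere $\bar\varkappa/\varkappa\geq2^{1/\beta}\geq2$, and so $\Psi\geq\bar\varkappa^\beta-\varkappa^\beta$.

\begin{lemma}[Monotonicity of the Mahler volume]\label{lem:mahler}
Along the $p$-flow,
\[
\frac{d}{dt}\log M(K_t)=\frac1{V(K_t^\ast)}\int_{\mathbb{S}^n}\Psi\,\frac{d\mu}{s^{n+1}}\geq0.
\]
\end{lemma}
\begin{proof}
Write $d\sigma=s^{-(n+1)}d\mu$, so that $s\det\mathfrak{r}\,d\mu=\varkappa^{-1}d\sigma$. The formulas for the two volumes and their first variations are
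\begin{align*}
(n+1)V(K_t^\ast)&=\int d\sigma,&\frac d{dt}V(K_t^\ast)&=\int\varkappa^\beta\,d\sigma,\\
(n+1)V(K_t)&=\int\varkappa^{-1}d\sigma,&\frac d{dt}V(K_t)&=-\int\varkappa^{\beta-1}d\sigma.
\end{align*}
The right column gives $V(K_t^\ast)\frac d{dt}\log M(K_t)=\int\varkappa^\beta(1-\bar\varkappa/\varkappa)\,d\sigma$. The left column gives $\int(1-\bar\varkappa/\varkappa)\,d\sigma=0$. Subtract $\bar\varkappa^\beta$ times the second identity from the first.
\end{proof}

From now on, fix a maximal solution $\{K_t\}_{[0,T)}$ and set
\[
\rho(t)=(m(T-t))^{1/m},\qquad R=\sqrt{n+1},\qquad\theta=\frac1{4mR^m},\qquad r=\frac1{4^{1/m}R}.
\]
For $\tau\in[0,T)$, let $A_\tau\in SL(n+1)$ be given by John's theorem for $K_\tau$. By \eqref{e:inv},
\[
K^\tau_t=\rho(\tau)^{-1}A_\tau K_{\tau+\rho(\tau)^mt}
\]
is a solution with maximal time $1/m$. A superscript $\tau$ will mark the quantities that belong to it.

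We have $r_\tau B\subseteq K^\tau_0\subseteq Rr_\tau B$ for some $r_\tau>0$, and Lemma \ref{lem:time} gives $r_\tau\leq1\leq Rr_\tau$. Thus $R^{-1}B\subseteq K^\tau_0\subseteq RB$. By containment and \eqref{e:ell},
\begin{equation}\label{e:C0}
r\leq s^\tau\leq R\qquad\text{on }\mathbb{S}^n\times[0,3\theta].
\end{equation}
By Lemma \ref{lem:mahler} and (b), $\log M(K_t)$ has a finite limit as $t\to T$. Since $M$ is $GL(n+1)$ invariant, $\log M(K^\tau_{3\theta})-\log M(K^\tau_0)\to0$ as $\tau\to T$. Lemma \ref{lem:mahler} and \eqref{e:C0} now yield
\begin{equation}\label{e:diss}
\lim_{\tau\to T}\int_0^{3\theta}\!\int_{\mathbb{S}^n}\Psi^\tau\,d\mu\,dt=0.
\end{equation}

\begin{lemma}[Lower bound on the displacement]\label{lem:disp}
There is $\delta=\delta(n,p)>0$ such that, for all $\tau$ sufficiently close to $T$,
\[
s^\tau(\cdot,0)-s^\tau(\cdot,\theta)\geq\delta\qquad\text{on }\mathbb{S}^n.
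\]
\end{lemma}
\begin{proof}
Consider the functions
\[
f=\log s^\tau(\cdot,0)-\log s^\tau(\cdot,\theta)=\int_0^\theta(\varkappa^\tau)^\beta\,dt,\qquad g=\int_0^\theta\Psi^\tau\,dt\geq0.
\]
By \eqref{e:C0} we have $\bar\varkappa^\tau\geq R^{-2(n+1)}$. Integrating \eqref{e:pointwise} in time therefore gives
\[
f+g\geq2c,\qquad c:=\tfrac14\theta R^{-m}.
\]
The support function of a convex body contained in $RB$ is $R$-Lipschitz, so $f$ is $(2R/r)$-Lipschitz. If $f(z)<c$ at some point $z$, then $f\leq3c/2$ on the spherical cap of radius $cr/(4R)$ about $z$, and hence $g\geq c/2$ on that cap. By \eqref{e:diss}, this is impossible once $\tau$ is close to $T$. For such $\tau$ we have $f\geq c$ everywhere, and
\[
s^\tau(\cdot,0)-s^\tau(\cdot,\theta)=(e^f-1)\,s^\tau(\cdot,\theta)\geq cr.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Existence, uniqueness and the finiteness of $T$ are contained in (a) and Lemma \ref{lem:time}. Let $t_k\to T$ be any sequence in $[0,T)$. Put $\ell=(1-2m\theta)^{1/m}$ and, for large $k$, define $\tau_k\in[0,T)$ by $T-t_k=\ell^m(T-\tau_k)$. Then $\tau_k\to T$, $t_k=\tau_k+2\theta\rho(\tau_k)^m$ and $\rho(t_k)=\ell\rho(\tau_k)$. Therefore
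\begin{equation}\label{e:slice}
\rho(t_k)^{-1}A_{\tau_k}K_{t_k}=\ell^{-1}K^{\tau_k}_{2\theta}.
\end{equation}

By \eqref{e:C0} and Lemma \ref{lem:disp}, we may apply Lemma \ref{lem:reg} to $K^{\tau_k}_t$, for large $k$, with $t_0=\theta$ and $t_1=3\theta$. The resulting bounds do not depend on $k$. After passing to a subsequence, $s^{\tau_k}$ converges smoothly on $\mathbb{S}^n\times[2\theta,3\theta]$ to the support function of a family of bodies in $\mathcal{F}^{n+1}_e$.

By \eqref{e:diss}, the continuous nonnegative function $\Psi$ of this family vanishes identically. So each body in the family has constant $\varkappa$, and is an origin-centered ellipsoid by Lemma \ref{lem:deicke}. In particular,
\[
K^{\tau_k}_{2\theta}\longrightarrow\ell'AB\quad\text{smoothly, for some }\ell'>0\text{ and }A\in SL(n+1).
\]
For each $\eta\in(0,1)$ and all large $k$, the body $K^{\tau_k}_{2\theta}$ lies between $(1-\eta)\ell'AB$ and $(1+\eta)\ell'AB$. Its remaining lifetime is $1/m-2\theta=\ell^m/m$, so Lemma \ref{lem:time} forces $\ell'=\ell$. By \eqref{e:slice},
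\[
\rho(t_k)^{-1}A^{-1}A_{\tau_k}K_{t_k}\longrightarrow B\quad\text{smoothly along the subsequence.}
\]

Finally, let $d$ be a metric inducing the topology of $\mathcal{C}^\infty(\mathbb{S}^n)$. Since the sequence $t_k$ was arbitrary,
\[
\lim_{t\to T}\ \inf_{L\in SL(n+1)}d\left(\rho(t)^{-1}s_{LK_t},1\right)=0.
\]
Any choice of $L_t$ that comes within $T-t$ of the infimum has the required property. \qed

\begin{remark}
The exponent entered only through the inequalities $\frac1{n+2}\leq\beta\leq1$. The proof therefore also applies to $p=\infty$, that is $\beta=1$, for origin-symmetric bodies. For that flow a stronger result is proved in \cite{I3}.
\end{remark}

\end{document}
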